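\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ol{\overline}
\newcommand\ul{\underline}
\newcommand\vp{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Counting Points Without Neighbors Along Zigzags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the lattice points of a right triangle with legs on the coordinate
axes. Khovanova and Konyagin showed that a set of these points with no two
adjacent is never larger than the larger checkerboard color class, and used
this to find the maximal upper density of a set of integers avoiding two
coprime quotients.

We prove their theorem by one direct count. Two consecutive diagonals form a
path, and it is enough to add up the obvious bounds for suitably chosen paths.
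There is no induction and no rearrangement of points. We also give short
derivations of their density formulas.
\end{abstract}

\section{Introduction}

\subsection{Definitions and notation}

Let $\Z_+=\{0,1,2,\dots\}$. Two lattice points are \emph{neighbors} if the
distance between them is $1$, and a set of lattice points is
\emph{independent} if it contains no two neighbors. A point is \emph{white} or
\emph{black} according as the sum of its coordinates is even or odd. We call
$D\subset\Z_+^2$ a \emph{down-set} if, together with $(x,y)$, it contains every
$(x',y')\in\Z_+^2$ with $x'\le x$ and $y'\le y$. The example that matters here
is the triangle
$$\triangle=\{(x,y)\in\Z_+^2:\ ax+by\le c\},\qquad a,b>0,\quad c\ge0.$$

For a finite set $A$ of positive rationals, $S\subset\N$ is
\emph{$A$-quotient-free}, or simply \emph{free}, if $k/k'\notin A$ for all
distinct $k,k'\in S$. Write $[X]=\N\cap[1,X]$. The lower limit, the upper limit
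and (when it exists) the limit of $|S\cap[X]|/X$ as $X\to\infty$ are denoted by
$\ul\delta(S)$, $\ol\delta(S)$ and $\delta(S)$. The subscript $\log$ means that
this ratio is replaced by $(\ln X)^{-1}\sum_{k\in S\cap[X]}1/k$. Partial
summation gives the standard inequalities
\begin{equation}\label{chain}
\ul\delta(S)\le\ul\delta_{\log}(S)\le\ol\delta_{\log}(S)\le\ol\delta(S).
\end{equation}
Writing $\rho$ in place of $\delta$ denotes the supremum over all free sets for
which the density in question is defined. For instance,
$\ol\rho(A)=\sup_S\ol\delta(S)$.

When $A=\{a_1,\dots,a_r\}$ consists of pairwise coprime integers greater than
$1$, we list the products $a_1^{u_1}\cdots a_r^{u_r}$, $u_i\in\Z_+$, as
$m_1<m_2<\cdots$. Those of $m_1,\dots,m_t$ with $u_1+\dots+u_r$ even form the
set $A_0(t)$, and the others form $A_1(t)$. The largest size of a free subset
of $\{m_1,\dots,m_t\}$ is denoted by $f(t)$.

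\subsection{Known results}

For pairwise coprime $a_i$, Chen and Yang \cite{CY} bounded $\rho(A)$ from
below and expressed $\ol\rho(A)$ as a series in the numbers $f(t)$. They
conjectured that $f(t)=\max(|A_0(t)|,|A_1(t)|)$ when $r=2$.

Khovanova and Konyagin \cite{KK} showed that the bound for $\rho(A)$ is exact.
They settled the conjecture by proving that one of the two color classes is a
largest independent subset of $\triangle$. Their proof is an induction over the
diagonals $x+y=k$, in the course of which an optimal set is rearranged until it
has one color. Each step has three cases, depending on whether the diagonal
meets the hypotenuse and on whether the current set contains the whole diagonal.

The same statement for all finite down-sets is quoted without proof by Wakeham
and Wood \cite{WW}, who attribute it to an earlier note of Cassaigne and
Zimmermann \cite{CZ}. We have not seen that note, so our comparisons do not
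extend to its proof.

A further route goes through the classical theory of $2$-cores
\cite[Chapter~I, \S1]{Mac}. One removes dominoes from the boundary of a Young
diagram inductively, shows that the process can stop only at a staircase, and
treats staircases separately. This yields a domino packing that covers the
smaller color class, a folklore fact (see, for example, \cite{CF}) which
implies the statement on independent sets.

\subsection{Statement of results}

The theorems below are known, and our contribution is to their proofs. The main
one is the checkerboard theorem.

\begin{thm}\label{main}
Let $D$ be the triangle $\triangle$ or, more generally, any finite down-set.
The largest size of an independent subset of $D$ equals the number of white
points of $D$ or the number of black points of $D$, whichever is greater.
\end{thm}

Our proof uses a single fact: a path with $2k+1$ points has only one
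independent subset with more than $k$ points. The special role of diagonals
lying wholly in the independent set is taken from \cite{KK}. Two observations
replace the rest of that argument. Counting the points outside $D$ along with
the chosen ones makes the shape of the boundary irrelevant. And the \emph{last}
diagonal lying wholly in the set tells us in advance which color to compare
with. As a result neither the independent set nor the region is ever modified,
and no induction is needed.

For completeness we also derive the density formulas of \cite{KK}. The first is
a consequence of Theorem~\ref{main}.

\begin{thm}\label{upper}
If $A=\{p,q\}$ with coprime integers $1<p<q$, then
$f(t)=\max(|A_0(t)|,|A_1(t)|)$ for every $t$, and
$$\ol\rho(A)=\Big(1-\frac1p\Big)\Big(1-\frac1q\Big)\sum_{t=1}^\infty
\max\big(|A_0(t)|,|A_1(t)|\big)\Big(\frac1{m_t}-\frac1{m_{t+1}}\Big).$$
\end{thm}

\begin{thm}\label{natural}
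For every finite set $A$ of positive rationals, the numbers $\rho(A)$,
$\ul\rho(A)$, $\rho_{\log}(A)$, $\ul\rho_{\log}(A)$, $\ol\rho_{\log}(A)$
coincide, and their common value is $\delta(S)$ for some free set $S$. If
$A=\{a_1,\dots,a_r\}$ consists of pairwise coprime integers greater than $1$,
this value is
$$\frac12\Big(1+\prod_{i=1}^r\frac{a_i-1}{a_i+1}\Big).$$
\end{thm}

The last formula is obtained in \cite{KK} by a weighted induction on $r$. We
reduce it, too, to counting points on a path.

\section{The Proof of Theorem~\ref{main}}

Both color classes are independent, so we only have to bound the size of an
independent set $S\subset D$. Let $L_k=\{(x,y)\in\Z_+^2:\ x+y=k\}$, which is
empty for $k<0$, and put
$$s_k=|S\cap L_k|,\qquad d_k=|D\cap L_k|.$$
For $k\ge0$ the $2k+1$ points of $L_{k-1}\cup L_k$ form a zigzag path from
$(0,k)$ to $(k,0)$, with $L_k$ in the odd positions. Hence
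\begin{equation}\label{path}
\text{an independent subset of $L_{k-1}\cup L_k$ is $L_k$ or has at most $k$
points.}
\end{equation}
Take the points of $S$ on this path and add the $k-d_{k-1}$ points of
$L_{k-1}\setminus D$. The resulting set is independent, since in a down-set
the left and lower neighbors of a point are never missing. So (\ref{path})
gives
\begin{equation}\label{outer}
s_{k-1}+s_k\le d_{k-1}\qquad\text{if }L_k\not\subset S.
\end{equation}

Let $n\ge0$ be the largest index with $L_n\subset S$, or put $n=-2$ if there is
none. Every point of $L_{n+1}$ has a neighbor in $L_n$, so $s_{n+1}=0$. All
diagonals up to $L_n$ lie in $D$, so (\ref{path}) also gives
\begin{equation}\label{inner}
s_{k-1}+s_k\le k+1=d_k\qquad\text{if }0\le k\le n.
\end{equation}
Now use (\ref{inner}) for $k=n,n-2,\dots$ and (\ref{outer}) for
$k=n+3,n+5,\dots$ (see Figure~\ref{fig}):
\begin{align*}
|S|&=\cdots+(s_{n-3}+s_{n-2})+(s_{n-1}+s_n)
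      +(s_{n+2}+s_{n+3})+(s_{n+4}+s_{n+5})+\cdots\\
   &\le\cdots+d_{n-2}+d_n+d_{n+2}+d_{n+4}+\cdots.
\end{align*}
The last sum counts the points of $D$ of one color. \qed

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.65]
\draw[thick] (0,2)--(0,1)--(1,1)--(1,0)--(2,0);
\draw[thick] (0,5)--(0,4)--(1,4)--(1,3)--(2,3)--(2,2)--(3,2)--(3,1)
  --(4,1)--(4,0)--(5,0);
\foreach \p in {(0,0),(0,2),(1,1),(2,0),(0,4),(1,3),(2,2),(3,1),(4,0)}
  {\draw[fill=white] \p circle (0.13);}
\foreach \p in {(0,1),(1,0),(0,3),(1,2),(2,1),(3,0),
                (0,5),(1,4),(2,3),(3,2),(4,1),(5,0)}
  {\draw[fill=black] \p circle (0.13);}
\end{tikzpicture}
\caption{The paths $L_0$, $L_1\cup L_2$ and $L_4\cup L_5$ used when $n=2$.
The omitted diagonal $L_3$ contains no point of $S$.}
\label{fig}
\end{figure}

\begin{rem}
If $S$ contains no $L_k$ with $k\ge0$, then $s_0=0$ and we may also sum
(\ref{outer}) over $k=2,4,\dots$, so $|S|$ is bounded by both color classes.
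Thus, when the two classes differ in size, every largest independent set
contains a whole diagonal of the more frequent color.
\end{rem}

\section{The Proof of Theorem~\ref{upper} and Theorem~\ref{natural}}

The passage from integers to lattice points goes back to Graham, Spencer and
Witsenhausen \cite{GSW}. Apart from the box argument at its end, this section
is a condensed form of the reductions used in \cite{CY,KK}.

\subsection{Splitting the integers into classes}

Choose pairwise coprime integers $b_1,\dots,b_s>1$ such that every element of
$A$ is a quotient of two elements of
$M=\{b_1^{u_1}\cdots b_s^{u_s}:\ u_j\in\Z_+\}$. If $A$ consists of pairwise
coprime integers greater than $1$, we take these integers; otherwise we take
suitable primes. Let $N$ be the set of positive integers divisible by no $b_j$,
and put
$$\vp=\prod_{j=1}^s\Big(1-\frac1{b_j}\Big),\qquad
w(E)=\sum_{m\in E}\frac1m\quad(E\subset M).$$
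Then $w(M)=1/\vp$, and $\delta(N)=\vp$ by the Chinese remainder theorem.

By coprimality, every $k\in\N$ has exactly one factorization $k=mn$ with
$m\in M$ and $n\in N$: the exponent $u_j$ must be the largest one with
$b_j^{u_j}\mid k$. If $mn/(m'n')=v/v'$ with $v,v'\in M$, then
$(mv')n=(m'v)n'$, whence $n=n'$. Therefore $S$ is free if and only if all the
sets $S_n=\{m\in M:\ mn\in S\}$, $n\in N$, are free.

For any $E\subset M$, the set $EN=\{mn:\ m\in E,\ n\in N\}$ satisfies
\begin{equation}\label{dens}
\delta(EN)=\lim_{X\to\infty}\sum_{m\in E}\frac{|N\cap[X/m]|}X=\vp\,w(E)
\end{equation}
by dominated convergence, since the term indexed by $m$ is at most $1/m$ and
tends to $\vp/m$.

\subsection{The proof of Theorem~\ref{upper}}

The map $p^xq^y\mapsto(x,y)$ takes $\{m_1,\dots,m_t\}$ onto the triangle
$x\ln p+y\ln q\le\ln m_t$, and free subsets correspond to independent ones. So
Theorem~\ref{main} gives $f(t)=\max(|A_0(t)|,|A_1(t)|)$.

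Put $f(0)=0$ and $J=\{m_t:\ f(t)>f(t-1)\}$. The increments of $f$ are $0$ or
$1$, so a largest free subset of $M\cap[X]$ has $|J\cap[X]|$ elements. Hence,
by (\ref{dens}), a largest free subset of $[X]$ has
$$\sum_{n\in N}|J\cap[X/n]|=|JN\cap[X]|=(\vp\,w(J)+o(1))X$$
elements, and $\ol\rho(A)\le\vp\,w(J)$.

Conversely, for each $i\ge1$ take a largest free subset of $[i!]$ and discard
its elements not exceeding $q\,(i-1)!$, at a loss of $o(i!)$. The union of the
remaining pieces is free, because an element of a later piece is more than $q$
times any element of an earlier one. Its upper density is at least
$\vp\,w(J)$. Writing each $1/m$, $m\in J$, as a telescoping series, we conclude
that
$$\ol\rho(A)=\vp\,w(J)
=\vp\sum_{t=1}^\infty f(t)\Big(\frac1{m_t}-\frac1{m_{t+1}}\Big),$$
as required. \qed

\subsection{The proof of Theorem~\ref{natural}}

The free subsets of $M$ form a closed subset of the compact space $\{0,1\}^M$,
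and $w$ is continuous on this space because $w(M)<\infty$. Let $\hat E$ be a
free subset of $M$ maximizing $w$. The set $\hat EN$ is free and has density
$\vp\,w(\hat E)$ by (\ref{dens}). On the other hand, every free set $S$
satisfies
$$\sum_{k\in S\cap[X]}\frac1k\le\sum_{n\in N\cap[X]}\frac{w(S_n)}n
\le(\vp\,w(\hat E)+o(1))\ln X.$$
By (\ref{chain}), all five suprema equal $\vp\,w(\hat E)$.

Now let $A$ consist of pairwise coprime integers $a_1,\dots,a_r>1$. Identify
$M$ with $\Z_+^r$ through the exponents, so that free means independent, and
let $W$ be the set of white points. We claim that $\hat E=W$ will do.

For $\ell\in M$ put $Q_\ell=\{m\in M:\ \ell/m\in M\}$. Since
$1/m=\vp\sum_{\ell\in mM}1/\ell$, every $E\subset M$ satisfies
\begin{equation}\label{box}
w(E)=\vp\sum_{\ell\in M}\frac{|E\cap Q_\ell|}{\ell}.
\end{equation}
The set $Q_\ell$ is a box with a corner at the origin. The usual back-and-forth
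path, which traverses each layer in the order opposite to that of the previous
layer, starts at the origin and visits every point of the box once. An
independent set contains no two consecutive points of this path, while $W$
contains the first, the third, and so on. Thus, among independent sets, $W$
maximizes every term of (\ref{box}), which proves the claim. Finally,
$$2w(W)=\sum_{u\in\Z_+^r}\frac{1+(-1)^{u_1+\dots+u_r}}{a_1^{u_1}\cdots a_r^{u_r}}
=\prod_{i=1}^r\frac{a_i}{a_i-1}+\prod_{i=1}^r\frac{a_i}{a_i+1},$$
and multiplication by $\vp/2$ gives the stated value. \qed

\begin{thebibliography}{9}

\bibitem{CZ} J.~Cassaigne and P.~Zimmermann, \emph{Numerical evaluation of the
strongly triple-free constant}, unpublished note, 1996.

\bibitem{CY} Y.-G.~Chen and H.-X.~Yang, \emph{Sequences of integers with
missing quotients}, Discrete Math. 310 (2010), 1105--1111.

\bibitem{CF} Codeforces, Problem 1268B, \emph{Domino for Young}, 2019.

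\bibitem{GSW} R.~L.~Graham, J.~H.~Spencer and H.~S.~Witsenhausen, \emph{On
extremal density theorems for linear forms}, in: Number Theory and Algebra,
Academic Press, 1977, 103--109.

\bibitem{KK} T.~Khovanova and S.~Konyagin, \emph{Sequences of integers with
missing quotients and dense points without neighbors}, arXiv:1104.0441, 2011.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{WW} D.~Wakeham and D.~R.~Wood, \emph{On multiplicative Sidon sets},
Integers 13 (2013), \#A26; arXiv:1107.1073.

\end{thebibliography}

\end{document}
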